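\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rgv}{r_{\mathrm{GV}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Parsing a Sequence of Qubits Without a Third Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known method for locating frame boundaries in a noisy quantum stream from an
arbitrary starting point replaces every qubit by a qutrit and inserts more than
$t$ markers per frame to tolerate $t$ errors. We show that neither the qutrits
nor the markers are necessary. There are qubit stabilizer codes of length $v$,
within one qubit of the Gilbert--Varshamov bound, that correct $t$ errors and
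synchronize themselves under those same errors. For $1\le t\le v/10$, their
worst-case synchronization error is at most $16v(10t/(3v))^t$. Moreover, after a
change of single-qubit bases, every stabilizer code of distance $d$ synchronizes
itself under $\Omega(d)$ errors with error $v2^{-\Omega(d)}$. Zero error is
achieved by nonadditive qubit codes with $O(t+\log v)$ qubits of redundancy beyond
the Gilbert--Varshamov bound. In contrast, zero error forces a stabilizer code to
have redundancy at least $\sqrt{(2t+1)(v-1)}$, and any code to have redundancy at
least $\log_2 v$.
\end{abstract}

\section{Introduction}
A quantum error-correcting code protects a block of qubits, and its decoder must
be told where the block begins. A receiver that joins a transmission in progress
does not have this information. A classical receiver would search the data for a
marker. A quantum receiver that does so by measuring the qubits one by one
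destroys the states it was meant to receive.

Fujiwara \cite{Fparse} overcame this obstacle by giving every carrier a third
level $\ket{2}$, whose presence can be tested without disturbing the other two.
A frame of $v$ qutrits is tagged by a pattern of $k$ copies of $\ket{2}$, and
cyclic difference sets give optimal patterns. His guarantee against $t$ errors in
any $v$ consecutive positions requires $k>t$. The payload consists of $v-k$ qubits
and needs its own error-correcting code. In terms of Hilbert space dimension,
synchronization therefore costs $v\log_2 3-(v-k)>0.58v+t$ qubits per frame.

Quantum synchronizable codes \cite{Fblock} work with qubits, but they assume that
the receiver is already roughly aligned. The construction of Fujiwara, Tonchev,
and Wong \cite{FTW} pads a code of length $n$ with $a<n$ qubits and distinguishes
$a+1$ of the $n+a$ possible offsets, which is at most about half of them. Later
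families \cite{FV,XYF} and the hybrid subsystem codes of Tansuwannont and Nemec
\cite{TN} also assume bounded misalignment. To our knowledge, quantum tags have
remained the only coding scheme that allows an arbitrary starting point.

This paper solves the problem of \cite{Fparse} on qubits at essentially no cost.
Our main result, Theorem \ref{thm:gv}, gives stabilizer codes within one qubit of
the Gilbert--Varshamov bound that reveal their own boundaries under as many errors
as they are designed to correct. The probability of failure and the disturbance
tend to zero for every $t\ge2$, exponentially fast when $t$ is proportional to
$v$, and this holds for every message. Theorem \ref{thm:all} shows that every
stabilizer code of large distance $d$ acquires this ability, for $t$ up to a fixed
fraction of $d$, after a change of single-qubit bases. Theorem \ref{thm:exact}
retains the zero-error guarantee of \cite{Fparse} at a cost of $O(t+\log v)$
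qubits. Table \ref{tab} compares the schemes. The price is that our receivers
measure several qubits jointly, whereas a quantum tag is read one qutrit at a
time.

\begin{table*}
\renewcommand{\arraystretch}{1.4}
\caption{Synchronizing frames of length $v$ under $t$ errors. In the last two rows
the cost is measured against the Gilbert--Varshamov bound.}
\label{tab}
\centering
\begin{tabular}{lcccc}
\hline\hline
Scheme & Carriers & Offsets & Error & Qubits beyond error correction\\
\hline
Synchronizable codes \cite{FTW} & qubits & $a+1\le(v+1)/2$ & $0$ & $\ge a$\\
Quantum tags \cite{Fparse} & qutrits & all & $0$ & $>0.58v+t$\\
Fixed markers (Section \ref{model}) & qubits & all & $0$ &
$\ge\sqrt{2(2t+1)(v-1)}$\\
Theorem \ref{thm:gv} & qubits & all & $\le16v(10t/(3v))^t$ & $1$\\
Theorem \ref{thm:exact} & qubits & all & $0$ & $\le47t+\frac54\log_2v+6$\\
\hline\hline
\end{tabular}
\end{table*}

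Several ingredients come from earlier work. Our receivers make a sequence of
yes/no measurements, as in the sequential decoders of Giovannetti, Lloyd, and
Maccone \cite{GLM} and Sen \cite{Sen}. Replacing an error-correcting code by an
equivalent one that synchronizes is a classical idea, used by Stiffler
\cite{Stiffler}. The zero-error construction starts from Gilbert's
prefix-synchronized codes \cite{Gilbert}; for classical error-tolerant
synchronization with logarithmic redundancy, see \cite{Lev69,LY}. The new
ingredients are the use of anticommutation between a stabilizer and its shifts,
and a way to fit a quantum code with Gilbert--Varshamov parameters exactly inside
a prefix constraint.

Section \ref{model} defines the problem and gives a simple but expensive solution
on qubits. Section \ref{main} contains the constructions and lower bounds, and
Section \ref{conclude} discusses their limitations.

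\section{Mathematical model}\label{model}
Logarithms are to base two. A \textit{code} of length $v$ is a nonzero subspace
$\mathcal{C}\subseteq(\mathbb{C}^2)^{\otimes v}$, and its \textit{redundancy} is
$v-\log\dim\mathcal{C}$. The sender emits a long sequence of consecutive
\textit{frames} of $v$ qubits, each lying in $\mathcal{C}$. The frames may be
entangled with one another and with a reference system.

A set of positions is \textit{$t$-sparse} if it contains at most $t$ of any $v$
consecutive positions. The noise is an arbitrary unitary $U$ acting on an
environment and on the qubits in an arbitrary $t$-sparse set, which is unknown to
the receiver. We write $\Phi$ for the pure state of the whole system before the
noise and $\Psi=U\Phi$ for the state after it. As in \cite{Fparse}, no qubits are
inserted or deleted, and the receiver's own operations are noiseless.

The receiver joins the stream at some position, which we call $0$. The next frame
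begins at an unknown position $j^*\in\{0,\dots,v-1\}$. A \textit{receiver} is an
isometry $R$ that acts on a finite interval of qubits beginning at $0$ and adjoins
a register for its answer. We call $\mathcal{C}$
\textit{$(t,\varepsilon)$-self-synchronizing} if some receiver satisfies
\begin{equation}\label{eq:def}
\bigl\|R\Psi-\Psi\otimes\ket{j^*}\bigr\|^2\le\varepsilon
\end{equation}
for all $j^*$, all transmitted states, and all such noise.

Condition \eqref{eq:def} controls both failure and disturbance. The answer is
wrong with probability at most $\varepsilon$, and the final state is within trace
distance $\sqrt{\varepsilon}$ of the untouched stream together with the correct
answer. If $\mathcal{C}$ has distance at least $2t+1$, all subsequent frames can
then be decoded in the usual way. The error does not grow with the number of
frames, because the boundary only has to be found once.

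We first describe a naive solution that already avoids the third level. Take
disjoint sets $Z_0,Z_1\subseteq\mathbb{Z}_v$ such that every nonzero residue
occurs at least $2t+1$ times as a difference of two elements from different sets.
Such a pair is a \textit{difference system of sets} \cite{Lev71}. In each frame,
put $\ket{0}$ at the positions in $Z_0$, put $\ket{1}$ at those in $Z_1$, and put
the payload elsewhere. Given a \textit{window} of $v$ consecutive qubits, the
receiver does not read the supposed markers. It measures only whether at most $t$
of them are wrong. Every computational basis string occurring in $\Psi$ gives the
answer yes if the window is a frame, and no otherwise. The outcome is thus
certain, the state is unchanged, and the code is $(t,0)$-self-synchronizing.

Unfortunately, a difference system of sets needs at least $\sqrt{2(2t+1)(v-1)}$
markers. This bound is due to Levenshtein \cite{Lev71}, and it is asymptotically
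tight by his work and that of Tsunoda and Fujiwara \cite{TF}. For small $t$ it far
exceeds the $O(t\log v)$ qubits needed for error correction.

\section{Self-synchronizing codes on qubits}\label{main}
Subsection \ref{pre} fixes notation and analyzes the receiver. Subsection
\ref{free} treats synchronization without markers, Subsection \ref{head} treats
zero-error synchronization by short headers, and Subsection \ref{bounds} gives
lower bounds.

\subsection{Preliminaries}\label{pre}
Let $V_q(n,w)=\sum_{i\le w}\binom{n}{i}(q-1)^i$. For $0<x\le1$, the binomial
theorem gives
\begin{equation}\label{eq:vol}
V_q(n,w)\le x^{-w}\bigl(1+(q-1)x\bigr)^n.
\end{equation}

We use the standard description of stabilizer codes \cite{Gottesman,CRSS}. A Pauli
operator on $v$ qubits is represented, up to phase, by a vector
$g=(g_0,\dots,g_{v-1})$ with $g_i\in\F_2^2$. We also write $g=(a|b)$, where
$a,b\in\F_2^v$ are its $X$ and $Z$ parts. The weight $\wt(g)$ is the number of
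nonzero $g_i$, and $B_w$ is the set of the $V_4(v,w)$ vectors of weight at most
$w$. Two operators commute exactly when the symplectic product
$\langle g,g'\rangle$ is zero, and $\perp$ refers to this product.

A \textit{stabilizer} is a subspace $S\subseteq S^\perp$. If $\dim S=r$, a choice
of generators defines a surjective linear \textit{syndrome map} $\sigma$ onto
$\F_2^r$ with kernel $S^\perp$, and projectors $P_\alpha$, $\alpha\in\F_2^r$, onto
the joint eigenspaces. Conjugation by the Pauli operator $e$ takes $P_\alpha$ to
$P_{\alpha+\sigma(e)}$. Each eigenspace is a code of redundancy $r$ whose distance
is the minimum weight in $S^\perp\setminus S$. Unless stated otherwise, the code
is the range of $P_0$.

The symplectic group is transitive on nonzero vectors. Hence, if $S$ is a
uniformly random $r$-dimensional stabilizer in a symplectic space of dimension
$2m$ and $y\ne0$, then
\begin{equation}\label{eq:rand}
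\begin{aligned}
\Pr[y\in S]&=\frac{2^r-1}{4^m-1},\\
\Pr[y\in S^\perp]&=\frac{2^{2m-r}-1}{4^m-1}\le2^{-r}.
\end{aligned}
\end{equation}
A union bound now shows that redundancy
\[\rgv(v,t)=\lceil\log V_4(v,2t)\rceil,\]
when less than $v$, suffices to correct $t$ errors if the boundaries are known.
This standard form of the quantum Gilbert--Varshamov bound \cite{CRSS} is our
benchmark. See \cite{YZ} for a recent refinement.

All our receivers have the same form. Let $Q$ be a projector on a fixed number of
consecutive qubits, and let $Q_j$ be its copy starting at position $j$. The
\textit{scanning receiver} measures $\{Q_j,I-Q_j\}$ for $j=0,\dots,v-1$ in turn,
stops at the first $j$ with outcome $Q_j$, and answers $j$. If there is no such
$j$, it declares failure. As an isometry, it attaches the answer $\ket{j}$ to
$Q_j(I-Q_{j-1})\cdots(I-Q_0)\Psi$. The $Q_j$ need not commute, so we use a form of
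Gao's quantum union bound \cite{Gao}. We include a proof for completeness.

\begin{lemma}\label{lem:scan}
If $Q_{j^*}\Psi=\Psi$, the left-hand side of \eqref{eq:def} for the scanning
receiver is at most $4\eta$, where $\eta=\sum_{j<j^*}\|Q_j\Psi\|^2$.
\end{lemma}
\begin{IEEEproof}
Put $\Pi_j=I-Q_j$ for $j<j^*$ and $\Pi_{j^*}=Q_{j^*}$. Let $\Psi_{-1}=\Psi$,
$\Psi_j=\Pi_j\Psi_{j-1}$, and $\delta_j=\Psi-\Psi_j$. Set $a_j=(I-\Pi_j)\Psi$ and
$c_j=(I-\Pi_j)\delta_{j-1}$. The decomposition $\delta_j=a_j+\Pi_j\delta_{j-1}$ is
orthogonal, so
\[\|\delta_j\|^2=\|a_j\|^2+\|\delta_{j-1}\|^2-\|c_j\|^2.\]
Summing over $0\le j\le j^*$ gives $\|\delta_{j^*}\|^2+\sum_j\|c_j\|^2=\eta$. The
branch with the correct answer contributes $\|\delta_{j^*}\|^2$ to \eqref{eq:def}.
The other branches contribute
\[1-\|\Psi_{j^*}\|^2=\sum_j\|a_j-c_j\|^2\le2\eta+2\sum_j\|c_j\|^2.\]
The total is at most $4\eta$.
\end{IEEEproof}

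\subsection{Synchronization without markers}\label{free}
In this subsection the sender transmits the blocks of a stabilizer code and
nothing else. The receiver scans with
\[Q=\sum_{\alpha\in\sigma(B_t)}P_\alpha.\]
That is, it computes the syndrome of the window coherently, measures only whether
at most $t$ errors could explain it, and uncomputes the syndrome.

The reason this can work is anticommutation. If a stabilizer element of the window
anticommutes with a stabilizer element of a true frame, its value is uniformly
random whatever the message is. With enough such pairs, a misaligned window is
rejected almost surely and is therefore almost undisturbed.

For $1\le s\le v-1$, define the space of \textit{splices}
\[W_s=\{(g_s,\dots,g_{v-1},g'_0,\dots,g'_{s-1})\mid g,g'\in S\}.\]
For a set $A$ of positions, let $E_A$ be the space of vectors supported on $A$,
and let $\Omega_A=S^\perp+B_t+E_A$. Put
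\[p_s=\max_{|A|\le t}\ \max_{e}\ \Pr_{y\in W_s}[\,y+e\in\Omega_A\,],\]
where $y$ is uniform and $e$ ranges over all vectors.

\begin{lemma}\label{lem:splice}
Every stabilizer code is $(t,\varepsilon)$-self-synchronizing with
$\varepsilon=4\sum_{s=1}^{v-1}p_s$.
\end{lemma}
\begin{IEEEproof}
Fix a window and let $A$ be its set of noisy positions, so that $|A|\le t$. The
noise $U$ is a sum of Pauli operators supported on $A$, each tensored with an
operator acting outside the window. If the window is a frame, it follows that
$Q\Psi=\Psi$.

Suppose instead that the window begins at position $s\ne0$ of a frame. The
projector $Q'=\sum_{\alpha\in\sigma(\Omega_A)}P_\alpha$ satisfies $Q'\ge Q$. It
commutes with every Pauli operator on $A$, and hence with $U$. Therefore
\[\|Q\Psi\|^2\le\|Q'\Phi\|^2=\sum_{\alpha\in\sigma(\Omega_A)}\mu(\alpha),\]
where $\mu(\alpha)=\|P_\alpha\Phi\|^2$.

Apply stabilizer elements $g$ and $g'$ to the two frames that meet the window.
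This fixes $\Phi$ and conjugates $P_\alpha$ to $P_{\alpha+\sigma(y)}$, where $y$
is their splice. Thus the probability distribution $\mu$ is invariant under
translation by $\sigma(W_s)$. It is consequently a mixture, over $e$, of the
distributions of $\sigma(y+e)$ with $y$ uniform in $W_s$. Since $\Omega_A$ is a
union of cosets of $\ker\sigma$, we obtain $\|Q\Psi\|^2\le p_s$.

The windows starting before $j^*$ have distinct values of $s$, so Lemma
\ref{lem:scan} gives the assertion.
\end{IEEEproof}

We can now prove the main theorem.

\begin{theorem}\label{thm:gv}
Let $t\ge0$ and $\rgv(v,t)+1\le r<v$. There is a stabilizer code of length $v$,
redundancy $r$, and distance at least $2t+1$ that is
$(t,\varepsilon)$-self-synchronizing with
\[\varepsilon=32\,v\,4^t\,V_4(v,t)\,2^{-r}.\]
If $1\le t\le v/10$, then $\varepsilon\le16v\left(\frac{10t}{3v}\right)^t$.
\end{theorem}
\begin{IEEEproof}
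Let $\pi$ be the cyclic shift by one position to the left, and put
\[\nu_s=\bigl|\{g\in S\mid\pi^s(g)\in S^\perp\}\bigr|.\]
Taking $g'=g$ shows that $W_s\supseteq\pi^s(S)$, so $|\sigma(W_s)|\ge2^r/\nu_s$.
The syndrome $\sigma(y+e)$ is uniform on a coset of $\sigma(W_s)$, and
$|\sigma(\Omega_A)|\le4^tV_4(v,t)$. Hence
\begin{equation}\label{eq:rank}
p_s\le4^t\,V_4(v,t)\,2^{-r}\,\nu_s.
\end{equation}

Choose $S$ uniformly among the stabilizers of dimension $r$. We claim that
$\mathbb{E}\nu_s\le4$ for $1\le s\le v-1$. The zero vector contributes $1$. There
are $4^{\gcd(s,v)}-1\le2^v-1$ nonzero vectors fixed by $\pi^s$, and by
\eqref{eq:rand} the expected number of them in $S$ is less than $1$.

Now take any other $g$, so that $y=\pi^s(g)\notin\{0,g\}$, and condition on
$g\in S$. If $\langle y,g\rangle=1$, then $y\notin S^\perp$. Otherwise $y$ has a
nonzero image in the symplectic space $g^\perp/\{0,g\}$, in which $S/\{0,g\}$ is a
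uniformly random stabilizer of dimension $r-1$. By \eqref{eq:rand}, the
conditional probability that $y\in S^\perp$ is at most $2^{1-r}$. These vectors
$g$ contribute at most $2^r2^{1-r}=2$ in total, which proves the claim.

By Markov's inequality, $\sum_s\nu_s>8v$ with probability less than $1/2$. By
\eqref{eq:rand}, $S^\perp$ contains a nonzero vector of weight at most $2t$ with
probability less than $V_4(v,2t)2^{-r}\le1/2$. Some $S$ avoids both events. Its
distance is at least $2t+1$, and \eqref{eq:rank} and Lemma \ref{lem:splice} give
the stated $\varepsilon$.

Finally, let $1\le t\le v/10$. For $i<2t$, the ratio of $3^{i+1}\binom{v}{i+1}$ to
$3^i\binom{v}{i}$ is $3(v-i)/(i+1)\ge6v/(5t)$. Therefore
\[2^{r-1}\ge V_4(v,2t)\ge\Bigl(\frac{6v}{5t}\Bigr)^tV_4(v,t),\]
which gives the last assertion.
\end{IEEEproof}

For example, $v=10^4$ and $t=10$ give $\varepsilon<3\cdot10^{-20}$ with one qubit
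more than $\rgv$. Each further qubit of redundancy halves the bound. For a given
code, the numbers $\nu_s$ are found by Gaussian elimination, so the guarantee
supplied by \eqref{eq:rank} can be computed in polynomial time.

Estimate \eqref{eq:rank} is useless for a cyclic code, where $\nu_s=2^r$. The next
theorem shows that any such obstruction can be removed by single-qubit Clifford
gates, which change neither the parameters of a code nor the complexity of
decoding it. It applies to degenerate codes as well, including surface codes and
other low-density parity-check codes.

\begin{theorem}\label{thm:all}
Let $t\ge0$. Every stabilizer code of length $v$ and distance $d$ that encodes at
least one qubit is equivalent, under single-qubit Clifford gates, to a
$(t,\varepsilon)$-self-synchronizing code with
\[\varepsilon=4v\,2^{\,4t-(d-1)/32}.\]
\end{theorem}
\begin{IEEEproof}
Let $S$ be the stabilizer, and fix $z\in S^\perp\setminus S$ of weight $d$. Choose
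independent uniform $L_0,\dots,L_{v-1}\in\mathrm{GL}(2,\F_2)$ and apply $L_i$ at
position $i$. Each $L_i$ is induced by a Clifford gate. By Lemma \ref{lem:splice},
it suffices to show that the transformed code satisfies
$\mathbb{E}p_s\le2^{4t-(d-1)/32}$ for each $s$.

\textit{Step 1: removing the maximum over $e$.}
A splice has two parts. Position $i$ of each part $J$ is filled from position
$i+c$ of a stabilizer element, where $c=s$ for the first part and $c=s-v$ for the
second. Let $J$ be a part containing at least half of the support of $z$, and let
$W\subseteq W_s$ be the space of splices that vanish outside $J$.

The space $W_s$ is a union of cosets of $W$. Hence there is an $e$ for which a
fraction at least $p_s$ of $W+e$ is within distance $2t$ of the dual of the
transformed stabilizer. The sum of two such vectors is within distance $4t$ of
that dual, and the sum of two independent uniform elements of $W+e$ is uniform in
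$W$. Undoing the maps $L_i$, which preserve weights, we obtain
\begin{equation}\label{eq:square}
\mathbb{E}p_s^2\le\Pr[\,y\in S^\perp+B_{4t}\,].
\end{equation}
Here $g$ is uniform in $S$, and
\[y_i=\begin{cases}L_i^{-1}L_{i+c}\,g_{i+c}&\text{if }i\in J,\\
0&\text{otherwise.}\end{cases}\]
The pairs $\{i,i+c\}$, $i\in J$, are the edges of disjoint paths, so the matrices
$L_i^{-1}L_{i+c}$ are independent and uniform. Given $g$, the entries $y_i$ with
$i\in J$ and $g_{i+c}\ne0$ are thus independent and uniform over the three nonzero
values.

\textit{Step 2: pieces of $z$ are far from $S^\perp$.}
Choose a set $H\subseteq J$ of $\lfloor d/2\rfloor$ positions in the support of
$z$. For $T\subseteq H$, let $z_T$ agree with $z$ on $T$ and vanish elsewhere. We
claim that
\begin{equation}\label{eq:geo}
z_T\in S^\perp+B_w\quad\text{implies}\quad|T|\le w.
\end{equation}
Indeed, suppose that $z_T+f\in S^\perp$ with $\wt(f)<|T|$. Then $z_T+f$ and
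$z+z_T+f$ both lie in $S^\perp$ and have weight less than $d$. Both therefore lie
in $S$, and so does their sum $z$, a contradiction.

\textit{Step 3: averaging over the gates.}
Let $H'=\{i\in H\mid y_i\notin\{0,z_i\}\}$. The two values outside $\{0,z_i\}$
differ by $z_i$. Conditioned on $g$, on $H'$, and on the entries of $y$ outside
$H'$, the vector $y$ is therefore a fixed vector plus $z_T$, where $T$ is a
uniform subset of $H'$. By \eqref{eq:geo}, any two subsets that put $y$ in
$S^\perp+B_{4t}$ differ in at most $8t$ elements. By \eqref{eq:vol} with $x=1/2$,
the conditional probability of this event is at most
\[2^{-|H'|}V_2(|H'|,8t)\le2^{8t}(3/4)^{|H'|}.\]
Let $w(g)$ be the weight of $g$ on $H+c$. Given $g$, each of the corresponding
$w(g)$ positions of $H$ joins $H'$ independently with probability $2/3$. Since
$\frac13+\frac23\cdot\frac34=\frac56$, inequality \eqref{eq:square} gives
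\[\mathbb{E}p_s^2\le2^{8t}\,\mathbb{E}\bigl[(5/6)^{w(g)}\bigr].\]

\textit{Step 4: averaging over $g$.}
For a set $T$ of fewer than $d$ positions, $S^\perp\cap E_T$ is contained in $S$.
It is thus self-orthogonal and has dimension at most $|T|$. Its orthogonal
complement in $E_T$ is the restriction of $S$ to $T$, which must then have
dimension at least $|T|$. Hence $g$ vanishes on $T$ with probability at most
$2^{-|T|}$. Expanding the product below, we find
\[\mathbb{E}\bigl[(5/6)^{w(g)}\bigr]
=\mathbb{E}\prod_{i\in H+c}\Bigl(\frac56+\frac16\,1_{g_i=0}\Bigr)
\le\Bigl(\frac{11}{12}\Bigr)^{|H|}.\]
As $(11/12)^8<1/2$ and $|H|\ge(d-1)/2$, we have
$\mathbb{E}p_s^2\le2^{8t-(d-1)/16}$. The Cauchy--Schwarz inequality finishes the
proof.
\end{IEEEproof}

In particular, $t\le(d-1)/256$ gives $\varepsilon\le4v2^{-(d-1)/64}$ without a
single additional qubit.

\subsection{Zero-error synchronization with headers}\label{head}
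We now aim for $\varepsilon=0$. Each frame will consist of a fixed \textit{header}
$\ket{u}$, $u\in\F_2^\ell$, followed by a payload of $n\ge\ell$ qubits, so that
$v=\ell+n$.

For $y\in\F_2^n$, let $w_s(u,y)$ be the $\ell$ bits of the concatenation $uyu$
that begin at position $s$. Call $y$ \textit{safe} if $w_s(u,y)$ is at Hamming
distance more than $2t$ from $u$ for all $1\le s\le v-1$. The receiver scans with
the projector $Q$ onto the span of the $\ell$-bit strings within distance $t$ of
$u$.

Suppose that the payload of the frame containing position $0$ is a superposition
of safe strings. In every basis string occurring in $\Psi$, the $\ell$ bits
starting at $j^*$ are within distance $t$ of $u$, while those starting at any
$j<j^*$ are not. All outcomes are then certain, and
\begin{equation}\label{eq:safe}
R\Psi=\Psi\otimes\ket{j^*}.
\end{equation}

Most strings are safe. Fix $y$ and $s$, and let $u$ be uniform. Since $n\ge\ell$,
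the string $w_s(u,y)$ meets at most one of the two copies of $u$, at a nonzero
shift. The affine map $u\mapsto u+w_s(u,y)$ is therefore triangular with unit
diagonal, and its value is uniform. Hence
\begin{equation}\label{eq:unsafe}
\Pr_u\bigl[\wt(u+w_s(u,y))\le2t\bigr]=2^{-\ell}V_2(\ell,2t).
\end{equation}

A classical code designer would now delete the unsafe codewords. We cannot do
this, because protection against phase errors spreads each codeword over many
strings, and all of them must be safe. The relevant quantity is how many different
patterns these strings show in a short interval. Let $X(S)=\{a\mid(a|b)\in S\}$,
and define the \textit{$\ell$-local rank} of $S$ as the largest dimension of the
restriction of $X(S)$ to $\ell$ consecutive positions.

\begin{theorem}\label{thm:header}
Let $\mathcal{C}$ be a code of length $n\ge\ell$, dimension $K$, and distance $d$,
and let $v=\ell+n$. Suppose that either
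\begin{enumerate}
\item[(a)] $\varepsilon=0$, $\mathcal{C}$ is a stabilizer code of $\ell$-local
rank $\lambda$, and $2^\ell\ge2v\,2^\lambda V_2(\ell,2t)$; or
\item[(b)] $\varepsilon>0$ and $2^\ell\ge8vV_2(\ell,2t)/\varepsilon$.
\end{enumerate}
Then there is a $(t,\varepsilon)$-self-synchronizing code of length $v$, dimension
at least $K/2$, and distance at least $d$.
\end{theorem}
\begin{IEEEproof}
Passing to a subcode and adjoining qubits in a fixed state do not decrease the
distance. In both cases the code will be $\ket{u}\otimes\mathcal{C}'$.

(a) Let $G$ be the set of $y$ such that every string in $y+X(S)$ is safe. For each
$s$, the string $w_s(u,y+a)$ depends on $a\in X(S)$ only through at most $\ell$
consecutive bits, which take at most $2^\lambda$ values. By \eqref{eq:unsafe},
each fixed $y$ lies outside $G$ with probability at most
$v2^{\lambda-\ell}V_2(\ell,2t)\le1/2$. Fix $u$ with $|G|\ge2^{n-1}$.

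The operator $(a|b)\in S$ takes $\ket{y}$ to a multiple of $\ket{y+a}$, so it
preserves the span of $\{\ket{y}\mid y\in G\}$. This span is therefore the direct
sum of its intersections with the $2^n/K$ joint eigenspaces of $S$. One
intersection $\mathcal{C}'$ has dimension at least $K/2$. Every eigenspace has
distance $d$, and \eqref{eq:safe} applies to $\ket{u}\otimes\mathcal{C}'$.

(b) Let $P$ project onto $\mathcal{C}$, and let $\Pi$ project onto the span of the
unsafe strings. By \eqref{eq:unsafe}, $\mathbb{E}_u\Pi\le(\varepsilon/8)I$. Fix
$u$ with $\Tr(P\Pi)\le\varepsilon K/8$. At least half of the eigenvalues of
$P\Pi P$ on $\mathcal{C}$ are at most $\varepsilon/4$. Let $\mathcal{C}'$ be the
span of the corresponding eigenvectors.

Let $\Pi$ act on the payload of the frame containing position $0$, and write
$\Psi=U(I-\Pi)\Phi+U\Pi\Phi$. The first term satisfies \eqref{eq:safe}. The
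left-hand side of \eqref{eq:def} is thus at most $4\|\Pi\Phi\|^2\le\varepsilon$.
\end{IEEEproof}

Part (b) accepts any payload code at its full error-correcting capability. By
\eqref{eq:vol} with $x=1/2$, its hypothesis holds when
$\ell\ge5t+\frac52\log(8v/\varepsilon)$.

Part (a) needs a code whose local rank is well below $\ell$. The next lemma shows
that this costs nothing relative to the Gilbert--Varshamov bound. The idea of
routing parity checks through short inner codes comes from Wolf's tensor product
codes \cite{Wolf}.

\begin{lemma}\label{lem:local}
Let $\gamma=\lceil\log V_4(2\ell,2t)\rceil$, and assume that $\gamma\le\ell\le n$.
There is a stabilizer $S$ on $n$ qubits, of dimension $r=\rgv(n,t)$ and
$\ell$-local rank at most $2\gamma$, such that $S^\perp$ has no nonzero vector of
weight at most $2t$.
\end{lemma}
\begin{IEEEproof}
Partition the positions into $m=\lfloor n/\ell\rfloor$ intervals, each of length
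between $\ell$ and $2\ell$. On each interval, take a maximal binary linear code
with no nonzero word of weight at most $2t$. By maximality its covering radius is
at most $2t$, so its codimension is at most $\log V_2(2\ell,2t)\le\gamma$. Pass to
a subcode $D_i$ of codimension exactly $\gamma$, and put
\[D=\{(0|b)\mid b\in D_1\oplus\cdots\oplus D_m\}.\]
Then $D\subseteq D^\perp$, and $D^\perp/D$ is a symplectic space of dimension
$2m\gamma$. Since $V_4(n,2t)\le V_4(2\ell,2t)^m$, we have $r\le m\gamma$.

Choose a uniformly random $r$-dimensional stabilizer in $D^\perp/D$. Lift each
vector of a basis to $D^\perp$, uniformly and independently. The lifts span an
$r$-dimensional stabilizer $S\subseteq D^\perp$. On the $i$th interval, $X(S)$
lies in the binary dual of $D_i$, which has dimension $\gamma$. Any $\ell$
consecutive positions meet at most two intervals, so the $\ell$-local rank is at
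most $2\gamma$.

Let $e\ne0$ have weight at most $2t$, so that $e\notin D$. If $e\in D^\perp$, then
$\Pr[e\in S^\perp]\le2^{-r}$ by \eqref{eq:rand} applied to $D^\perp/D$. If
$e\notin D^\perp$, the products of $e$ with the $r$ lifts are independent uniform
bits, and the probability equals $2^{-r}$. There are fewer than $2^r$ such vectors
$e$, so for some choice of $S$ none of them lies in $S^\perp$.
\end{IEEEproof}

\begin{theorem}\label{thm:exact}
Let $\ell=\lceil47t+\frac54\log v+4\rceil$, and assume that $v\ge2\ell$. There is
a $(t,0)$-self-synchronizing code of length $v$, distance at least $2t+1$, and
redundancy at most
\[\rgv(v,t)+\ell+1.\]
Each measurement of its receiver acts on only $\ell$ consecutive qubits. If
$t=o(\log v)$, the same holds with $\ell=(1+o(1))\log v$.
\end{theorem}
\begin{IEEEproof}
Put $n=v-\ell$. It suffices to verify that
\begin{equation}\label{eq:cond}
2^\ell\ge8v\,V_4(2\ell,2t)^2\,V_2(\ell,2t).
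\end{equation}
Indeed, \eqref{eq:cond} implies $2^\ell\ge2v\,2^{2\gamma}V_2(\ell,2t)$, and in
particular $2\gamma\le\ell$. Lemma \ref{lem:local} and Theorem
\ref{thm:header}(a) then give a code of redundancy at most $\ell+\rgv(n,t)+1$, and
$\rgv(n,t)\le\rgv(v,t)$.

Apply \eqref{eq:vol} to $V_4$ with $x=1/128$ and to $V_2$ with $x=1/32$. Since
$4\log\frac{131}{128}+\log\frac{33}{32}<0.18$, the logarithm of the right-hand
side of \eqref{eq:cond} is at most
\[3+\log v+38t+0.18\,\ell,\]
and this is at most $\ell$ for the stated value of $\ell$. For any $0<x\le1$, the
same logarithm is also at most
\[3+\log v+6t\log(1/x)+5\ell\log(1+3x).\]
Letting $x$ tend to zero slowly proves the last assertion.
\end{IEEEproof}

The header also supports the other two services considered in \cite{Fparse},
namely frames of varying length and classical labels. Suppose that there are $M$
stabilizer payload codes of $\ell$-local rank at most $\lambda$, with lengths
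between $\ell$ and $v-\ell$. If the right-hand side of the inequality in Theorem
\ref{thm:header}(a) is multiplied by $M$, the sum over these codes of the fraction
of strings outside $G$ has mean at most $1/2$. One header then serves them all.
The test $Q$ does not depend on the frame length, so the frames can be sent in any
order.

Furthermore, \eqref{eq:unsafe} holds for each $y$ separately. The argument is
therefore unchanged if each payload begins with its own prescribed basis string.
Taking these strings from a classical $t$-error-correcting code gives labels that
can be read without decoding the quantum code.

\subsection{Lower bounds}\label{bounds}
Theorem \ref{thm:gv} allows a small error, and Theorem \ref{thm:exact} leaves the
class of stabilizer codes. We show that one of these concessions is necessary. The
bound extends Bassalygo's square-root bound for cosets of classical linear codes
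\cite{Bas}. It holds however many frames the receiver inspects.

\begin{theorem}\label{thm:stab}
A $(t,0)$-self-synchronizing stabilizer code of length $v$ and redundancy $r$
satisfies
\[r(r-1)\ge(2t+1)(v-1).\]
\end{theorem}
\begin{IEEEproof}
Let $\Lambda\subseteq\mathbb{Z}_v$ be the set of positions at which some nonzero
element of $S$ has its first nonzero entry. Vectors with distinct first positions
are linearly independent, so $|\Lambda|\le r$. We have
\[\sum_{s\ne0}|\Lambda\cap(\Lambda+s)|=|\Lambda|(|\Lambda|-1).\]
It thus suffices to show that $|\Lambda\cap(\Lambda+s)|>2t$ for every $s\ne0$.

Let $Y$ be the interval on which the receiver acts, and send the maximally mixed
state of the code in every frame. For $j^*=j\in\{0,s\}$, the noiseless state on
$Y$ is
\[\rho_j=2^{-|Y|}\sum_{g\in S_j}\hat g_j,\]
where $S_j$ consists of the elements of the stabilizer of the whole stream that
are supported on $Y$, and $\hat g_j$ is the corresponding signed Pauli operator.
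On $S_0\cap S_s$ we have $\hat g_s=\chi(g)\hat g_0$ for a character $\chi$. After
Pauli errors $e_0$ and $e_s$, the two states $\rho'_0$ and $\rho'_s$ satisfy
\[\Tr(\rho'_0\rho'_s)=2^{-|Y|}\sum_{g\in S_0\cap S_s}
\chi(g)(-1)^{\langle e_0+e_s,g\rangle}.\]

Let $Y'\subseteq Y$ be the set of positions whose residues lie in
$\Lambda\cap(\Lambda+s)$. Every nonzero $g\in S_0\cap S_s$ has its first nonzero
entry in $Y'$, so restriction to $Y'$ is injective on $S_0\cap S_s$. There is
hence a vector $e$ supported on $Y'$ with $\chi(g)=(-1)^{\langle e,g\rangle}$ for
all these $g$.

If $|\Lambda\cap(\Lambda+s)|\le2t$, split these residues into two sets of size at
most $t$. This writes $e=e_0+e_s$ with both supports $t$-sparse, and then
$\Tr(\rho'_0\rho'_s)>0$. No receiver can distinguish these two states with
certainty, a contradiction.
\end{IEEEproof}

For general codes we have a quantum version of the counting bound of Golomb,
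Gordon, and Welch for comma-free codes \cite{GGW}. Let $\mathcal{C}_t$ be the span
of the images of $\mathcal{C}$ under the Pauli operators of weight at most $t$.

\begin{theorem}\label{thm:pack}
A $(t,0)$-self-synchronizing code $\mathcal{C}$ of length $v$ satisfies
$\dim\mathcal{C}_t\le2^v/v$. In particular, its redundancy is at least $\log v$.
\end{theorem}
\begin{IEEEproof}
Let $\pi$ now denote the unitary cyclic shift of $v$ qubits to the left. It
suffices to show that $\pi^s\mathcal{C}_t$ is orthogonal to $\mathcal{C}_t$ for
$1\le s\le v-1$, since the $v$ shifts of $\mathcal{C}_t$ are then mutually
orthogonal.

Let each of $\psi$ and $\varphi$ be a code state affected by a Pauli error of
weight at most $t$. Repeating one such error in every frame is $t$-sparse noise.
The stream of copies of $\psi$ with $j^*=0$ and the stream of copies of $\varphi$
with $j^*=s$ must therefore have orthogonal reduced states on the interval
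inspected by the receiver. Close both streams into rings of $N$ frames. For all
large $N$ these reduced states are unchanged, so the two ring states are
orthogonal.

Write $\psi=\sum\psi_{ab}\ket{a}\ket{b}$ and
$\varphi=\sum\varphi_{ba}\ket{b}\ket{a}$, where $a\in\F_2^s$ and
$b\in\F_2^{v-s}$. The inner product of the ring states is $\Tr(\Gamma^N)$, where
$\Gamma_{aa'}=\sum_b\psi_{ab}\overline{\varphi_{ba'}}$. Since this trace vanishes
for all large $N$, the invertibility of Vandermonde matrices shows that $\Gamma$
has no nonzero eigenvalue. Hence
$\langle\varphi|\pi^s|\psi\rangle=\Tr\Gamma=0$.
\end{IEEEproof}

The noiseless case shows how far apart the three regimes are. For large $v$,
Theorem \ref{thm:header}(a) with $S=\{0\}$ gives zero error with redundancy at
most $\lceil\log v\rceil+2$, which is within three qubits of the optimum by
Theorem \ref{thm:pack}. A stabilizer code needs more than $\sqrt{v-1}$ qubits for
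zero error by Theorem \ref{thm:stab}, but only
$\lceil\log(32v/\varepsilon)\rceil$ for error $\varepsilon$ by Theorem
\ref{thm:gv}. In the noisy case two questions remain.

\begin{problem}
Can the term linear in $t$ be removed from the header length in Theorem
\ref{thm:exact}, or avoided by another zero-error construction?
\end{problem}
\begin{problem}
What is the supremum of the constants $c$ such that every stabilizer code of
distance $d$ is equivalent to one that synchronizes under $cd$ errors with error
$v2^{-\Omega(d)}$? Theorem \ref{thm:all} shows that it is at least $1/128$.
\end{problem}

\section{Concluding remarks}\label{conclude}
A stream of qubits can be parsed from any starting point, under noise, without
enlarging the carriers. If a vanishing error is acceptable, the redundancy that a
Gilbert--Varshamov code spends on error correction is enough, up to one qubit, to
reveal its boundaries as well. If no error is acceptable, $O(t+\log v)$ further
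qubits suffice.

These results have limitations. The codes in Theorems \ref{thm:gv} and
\ref{thm:exact} are obtained by the probabilistic method, and we give no efficient
decoder for them and no efficient encoder for the header codes. Theorem
\ref{thm:all} applies to structured codes but guarantees synchronization for only
a small fraction of the correctable errors. We have not optimized the constants.
In particular, for long frames with $t/v$ above roughly $1/550$, the fixed markers
of Section \ref{model} are cheaper than the header in Theorem \ref{thm:exact}.
Quantum tags remain attractive when a third level is available anyway and joint
measurements are not.

Finally, we have assumed a noiseless receiver. Lemma \ref{lem:splice} requires
that the syndrome of a rejected window be uncomputed without leaking to the
environment, so a fault-tolerant version of the scanning receiver would be the
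natural next step toward an implementation.

\end{document}
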